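# Unit groups of continuous rings are contractible

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unit group of every non-discrete irreducible continuous ring, with the rank topology, is homeomorphic to a Hilbert space. In particular it is contractible, which answers a question of Carderi and Thom. The same method classifies the non-discrete metric ultraproducts of finite simple groups up to homeomorphism: they are aspherical Hilbert manifolds, and we compute their fundamental groups.

## 1. Introduction

An irreducible continuous ring $R$, in the sense of von Neumann [vN], has a unique rank function $\operatorname{rk}\colon R\to[0,1]$. It is complete in the metric $\rho(a,b)=\operatorname{rk}(a-b)$. Non-discrete examples include the ring of operators affiliated with a $\mathrm{II}_1$ factor, and the rank completion $M_q$ of $\varinjlim M_{2^n}(\mathbb F_q)$.

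The unit group $A(q)=\mathrm{GL}(M_q)$ is the rank completion of $\varinjlim \mathrm{SL}_{2^n}(q)$. Carderi and Thom studied this Polish group in [CT], and their list of open problems begins with the question:

> Is $A(q)$ contractible?

### Previous results

Thom and Wilson [TW] proved that non-discrete metric ultraproducts of finite simple groups are path-connected, and geodesic in the alternating and linear cases. Schneider [S] proved that $\mathrm{GL}(R)$ is a length space, hence path-connected and locally path-connected, for every non-discrete irreducible continuous ring $R$. To my knowledge this is the best previous result on the question, and even the simple connectedness of $A(q)$ had not been established. The more recent papers [ST, Ji] concern unitary representations and boundedness.

Contractibility is known for several analogous groups:

- the unitary group of an infinite-dimensional Hilbert space (Kuiper [Ku]);
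- unitary groups of separable $\mathrm{II}_1$ factors in the strong topology (Popa–Takesaki [PT] for large classes, Jekel [Je] in general);
- the automorphism group of a non-atomic standard probability space (Keane [Ke]);
- ergodic full groups, which are even homeomorphic to $\ell^2$ (Kittrell–Tsankov [KT]);
- asymptotic cones of the finitary symmetric group, and certain ultraproducts of matrix groups such as the real groups $\mathrm{SO}(n)$ (Karlhofer [Ka]).

### New results

**Theorem A.** *Let $R$ be a non-discrete irreducible continuous ring. Then $\mathrm{GL}(R)$ is a contractible absolute retract, and it is homeomorphic to an infinite-dimensional Hilbert space. In particular, $A(q)$ is homeomorphic to $\ell^2$.*

No separability or approximation hypothesis is placed on $R$.

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Let $S$ be a metric ultraproduct of finite simple alternating or classical groups $S_i$ of degrees $n_i\to_\omega\infty$, with the normalized Hamming or projective rank metrics. By [TW, Theorem 1.1], these are the families that give non-discrete ultraproducts. We may assume that all $S_i$ belong to one row of the following table.

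| $S_i$ | $Z_i$ |
|---|---|
| alternating | trivial |
| $\mathrm{PSL}_{n_i}(q_i)$ | cyclic of order $q_i-1$ |
| $\mathrm{PSU}_{n_i}(q_i)$ | cyclic of order $q_i+1$ |
| symplectic or orthogonal, $q_i$ odd | cyclic of order $2$ |
| symplectic or orthogonal, $q_i$ even | trivial |

**Theorem B.** *The universal cover of $S$ is homeomorphic to the Hilbert space $\ell^2(2^{\aleph_0})$, and $\pi_1(S)$ is the abstract ultraproduct $\prod_\omega Z_i$. Two such groups $S$, possibly formed with different ultrafilters, are homeomorphic if and only if their fundamental groups are isomorphic.*

For example, ultraproducts of groups $\mathrm{PSL}_n(q)$ with different fixed values of $q$ are never homeomorphic, and they are contractible only for $q=2$. Contractibility in the alternating case is close to the results of [Ke, Ka]. We include that case to complete the classification.

Both theorems follow from the existence of barycentres. Let $\Delta(G)$ be the set of finitely supported probability measures on $G$, regarded as the full simplicial complex with vertex set $G$. All simplicial complexes carry the weak topology, so a map on a complex is continuous if it is continuous on each simplex.

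**Theorem C.** *Let $(G,\rho)$ be $\mathrm{GL}(R)$ as in Theorem A, or one of the ultraproducts in cases (II) and (III) of Section 2. There is a continuous map $\beta\colon\Delta(G)\to G$ such that*
$$\rho(\beta(\mu),z)\le 15\sum_g\mu(g)\,\rho(g,z)\qquad\text{for all }\mu\in\Delta(G),\ z\in G.$$

### Method

Thom and Wilson obtain paths by cutting a transformation into pieces of prescribed rank, up to small errors, and passing to a limit. They also use Witt's lemma to repair an error at a cost proportional to its rank. We perform this cutting and repairing continuously in any finite number of parameters (Sections 3 and 4).

The constants in that construction depend on the number of parameters. To remove this dependence, we replace their midpoints of pairs by medians of arbitrary finite families of graphs (Section 5). The medians are modelled on Harder–Narasimhan filtrations [HN]. Their monotonicity is an instance of a standard argument in submodular optimization [To].

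## 2. Graphs of partial symmetries

We treat three cases together. Each consists of a metric group $(G,\rho)$, a lattice $L$ of relations with a dimension function, and a subset $P\subseteq L$ of partial symmetries. The lattice operations are written $+$ and $\cap$.

**(I)** Let $G=\mathrm{GL}(R)$ as in Theorem A, acting on the right module $V=R$. Let $L$ be the lattice of finitely generated submodules of $V\oplus V$, with dimension normalized by $\dim V=1$. Let $P$ consist of the graphs of isomorphisms between finitely generated submodules of $V$. We use the standard facts that $L$ is a non-discrete irreducible continuous geometry, and that its members are isomorphic as modules exactly when their dimensions agree [vN, G].

**(II)** Let $V_i$ be vector spaces over finite fields, of dimensions $n_i\to_\omega\infty$. Each carries a form $b_i$ that is either zero or non-degenerate. In the latter case $b_i$ is alternating, hermitian, or symmetric in odd characteristic. Let $G_i\le \mathrm{GL}(V_i)$ be the isometry group, and let $G$ be the metric ultraproduct for the metrics $\operatorname{rank}(g-h)/n_i$.

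Let $L$ consist of sequences of subspaces $X_i\le V_i\oplus V_i$, with $\dim (X_i)=\lim_\omega \dim X_i/n_i$. Two sequences are identified if their sum and intersection have the same limiting dimension. Let $P$ consist of the classes of sequences of graphs of bijective isometries between subspaces of $V_i$.

**(III)** Let $V_i$ be sets of sizes $n_i\to_\omega\infty$, and let $G$ be the metric ultraproduct of the groups $G_i=\operatorname{Sym}(V_i)$ with normalized Hamming metrics. Define $L$ as in (II), using subsets $X_i\subseteq V_i\times V_i$ with $\lim_\omega|X_i|/n_i<\infty$. Unions replace sums, and cardinalities replace dimensions. Let $P$ consist of the classes of sequences of graphs of partial injections.

### The lattice

In each case $L$ is a modular lattice with least element $0$. Dimension is strictly increasing, and
$$\dim(X+Y)+\dim(X\cap Y)=\dim X+\dim Y.$$
If $K\le X$, there is a complement $C$ with $K\oplus C=X$. Every $X$ contains elements of every dimension in $[0,\dim X]$. Put
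$$[X:Y]=\dim X-\dim(X\cap Y)=\dim(X+Y)-\dim Y.$$
This quantity increases with $X$, decreases with $Y$, and vanishes exactly when $X\le Y$. It satisfies
$$[X:W]\le[X:Y]+[Y:W],\qquad [X+W:Y+W]\le[X:Y],\qquad [X\cap W:Y\cap W]\le[X:Y].$$

Thus $d(X,Y)=[X:Y]+[Y:X]$ is a metric, and both lattice operations are $1$-Lipschitz in each variable. The metric is complete. This is standard for continuous geometries, and in (II) and (III) it is the completeness of ultralimits [BH, I.5.53]. In particular, monotone sequences of bounded dimension converge.

Every $X\in L$ admits continuous paths $A_t,B_t$, for $t\in[0,1]$, with
$$X=A_t\oplus B_t,\qquad \dim A_t=t\dim X. \tag{1}$$
Indeed, split $X$ repeatedly into halves of equal dimension. For $t=j/2^k$, let $A_t$ be the sum of the first $j$ pieces at level $k$, and let $B_t$ be the sum of the others. These paths are Lipschitz, so they extend to $[0,1]$. We fix such a choice for each $X$ and write $X^t=A_t$. No continuity in $X$ is asserted.

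### Partial symmetries

The set $P$ is closed, and $X\le p\in P$ implies $X\in P$. We identify elements of $G$ with their graphs. Then
$$G=\{p\in P:\dim p=1\},\qquad [g:h]=\rho(g,h)\quad(g,h\in G).$$
In particular $G$ is complete.

Every $p\in P$ lies below some $g\in G$. In (I), this holds because complements of the domain and range have equal dimension and are therefore isomorphic. In (II), it is linear algebra or Witt's lemma. In (III), it is clear.

In (I) and (II), write $V'$ and $V''$ for the two summands of $V\oplus V$, viewed as elements of $L$. In (II), define $X^\perp$ using the forms $b_i\oplus(-b_i)$. In (I), set $X^\perp=V\oplus V$ for all $X$. We have $[Y^\perp:X^\perp]\le[X:Y]$, so $\perp$ is well defined and continuous. Moreover,
$$X\in P\quad\Longleftrightarrow\quad X\le X^\perp\ \text{ and }\ X\cap V'=X\cap V''=0. \tag{2}$$
For the reverse implication in (II), replace $X_i$ by $X_i\cap X_i^\perp$, and then pass successively to complements of its intersections with the two summands. This loses only $o(n_i)$ dimensions along $\omega$.

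Define the *defect* of a relation by
$$\operatorname{def}X=\inf_{p\in P}[X:p].$$
The infimum may be restricted to $p\le X$. By the triangle inequality, $\operatorname{def}X\le\operatorname{def}Y+[X:Y]$.

### Restrictions

In (I), choose isomorphisms $V\cong U_1\oplus U_1$, $U_1\cong U_2\oplus U_2$, and so on. For each $k$, these decompose $V$ into $2^k$ identical blocks indexed by binary words of length $k$.

In (II) and (III), put $k_i=\lfloor\frac12\log_2n_i\rfloor$. Decompose $V_i$, orthogonally or disjointly, into $2^{k_i}$ identical blocks and a remainder of size $o(n_i)$. This is possible for non-degenerate forms because $V_i$ is an orthogonal sum of hyperbolic planes and a space of dimension at most $2$.

Initial segments of blocks in lexicographic order give an increasing family of domains $E_t$ of dimension $t\in[0,1]$. In (I), non-dyadic values are obtained by taking limits. Write $g|_t\in P$ for the restriction of $g\in G$ to $E_t$. Then
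$$\dim(g|_t)=t,\qquad g|_1=g,\qquad d(g|_s,h|_t)\le d(g,h)+|s-t|. \tag{3}$$

Let $m_k\in G$ permute the blocks by changing the $k$th binary digit, and act trivially on any remainder. If $t=2^{-j}$ and $k>l>j$, then $m_km_l$ acts on the level-$k$ blocks of $E_t$ as an involution without fixed blocks. Hence $m_k|_t$ and $m_l|_t$ agree on a domain of dimension at most $t/2$, and
$$d(m_k|_t,m_l|_t)\ge t. \tag{4}$$

## 3. Repairing relations continuously

We use the following special case of Michael's finite-dimensional selection theorem [M, Theorem 1.2].

> Let $\Phi$ be a lower semicontinuous map from a simplex $D$ to the non-empty closed subsets of a complete metric space. Suppose that every value $\Phi(x)$, and every open ball of the metric space $\Phi(x)$, is contractible. Then every continuous selection of $\Phi$ on $\partial D$ extends to a continuous selection on $D$.

The condition on balls implies Michael's equi-$LC^n$ hypothesis for every $n$. Indeed, if $c\in\Phi(x)\cap B(y,\varepsilon)$, then this intersection lies in the contractible set $\Phi(x)\cap B(c,2\varepsilon)\subseteq B(y,3\varepsilon)$.

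From now on, $\Gamma$ denotes an arbitrary simplicial complex. Relations between maps are meant pointwise.

**Lemma 1.** *If $K,X\colon\Gamma\to L$ are continuous and $K\le X$, there is a continuous $C\colon\Gamma\to L$ with $K\oplus C=X$.*

*Proof.* Let $\Phi(x)$ be the set of complements of $K(x)$ in $X(x)$. It is non-empty and closed. We verify the remaining hypotheses of Michael's theorem. The lemma then follows by induction over the skeleta.

Write $K,X$ for the values at $x$ and $K',X'$ for those at $x'$. Given $C\in\Phi(x)$, choose a complement of $C\cap K'$ in $C\cap X'$. It meets $K'$ trivially, so it can be enlarged to some $C'\in\Phi(x')$. Then
$$[C:C']\le[C:X']+\dim(C\cap K')\le[X:X']+[K':K].$$
Also $\dim C'=\dim X'-\dim K'$. Hence $C'\to C$ as $x'\to x$, and $\Phi$ is lower semicontinuous.

Now fix $C_0\in\Phi(x)$ and write $C_0=A_t\oplus B_t$ as in (1). For $C\in\Phi(x)$ put
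$$H_t(C)=A_t+\bigl(C\cap(K+B_t)\bigr).$$
By modularity, $C\cap(K+B_t)$ is a complement of $K$ in $K\oplus B_t$. Therefore $H_t(C)\in\Phi(x)$. We have $H_0(C)=C$ and $H_1(C)=C_0$. Each $H_t$ is $1$-Lipschitz and fixes $C_0$. Thus $H$ contracts $\Phi(x)$, as well as every ball in it centred at $C_0$. ∎

**Lemma 2.** *Let $f\colon\Gamma\to P$ and $X\colon\Gamma\to L$ be continuous, with $f\le X$. There is a continuous $p\colon\Gamma\to P$ such that*
$$f\le p\le X,\qquad [X:p]\le4\operatorname{def}X.$$

*Proof.* First consider (I) and (II). Put $X_0=f+(X\cap X^\perp)$, so that $X_0\le X_0^\perp$. By Lemma 1, choose a continuous $C_1$ with
$$X_0=f\oplus(X_0\cap V')\oplus C_1.$$
Put $X_1=f\oplus C_1$, so that $X_1\cap V'=0$. Similarly choose a continuous $C_2$ with
$$X_1=f\oplus(X_1\cap V'')\oplus C_2,$$
and put $p=f\oplus C_2$. By (2), $p$ takes values in $P$.

At a given point of $\Gamma$, let $q\in P$ satisfy $q\le X$, and put $e=[X:q]$. Since $q\le q^\perp$,
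$$[X:X_0]\le[X:X^\perp]\le[X:q]+[q^\perp:X^\perp]\le2e.$$
Both $X\cap V'$ and $X\cap V''$ meet $q$ trivially, so each has dimension at most $e$. Hence $[X:p]\le4e$. Now take the infimum over $q$.

In (III), let $X^\circ$ be the set of pairs in a finite relation $X$ that share neither coordinate with another pair of $X$. Adding or deleting one pair changes $X^\circ$ by at most three pairs. Thus $X\mapsto X^\circ$ induces a continuous map on $L$.

Put $p=f\cup X^\circ$. This belongs to $P$ because $f\le X$. If $q\subseteq X$ is a partial injection, each pair of $X\setminus q$ shares a coordinate with at most two pairs of $q$. Hence $|X\setminus X^\circ|\le3|X\setminus q|$, which gives the required bound. ∎

**Corollary 3.** *For $p\in P$ and $g\in G$ there is $Q\le g$ with $p+Q\in P$ and $[g:Q]\le4[p:g]$.*

*Proof.* We have $\operatorname{def}(p+g)\le[p:g]$. Lemma 2, over a single point, gives $p'\in P$ with $p\le p'$ and $[p+g:p']\le4[p:g]$. Take $Q=g\cap p'$. ∎

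## 4. Witt's lemma with parameters

Let $D=[-1,1]^n$, with the maximum norm.

**Lemma 4.** *There is $c_n\in(0,1)$ with the following property. If $M>0$ and $f\colon D\to P$ is continuous with $\dim f\ge1-M$, then there is a continuous $f'\colon D\to P$ with $f'\ge f$ and $\dim f'\ge1-(1-c_n)M$.*

*Proof.* Put
$$N=3^n,\qquad a=\frac{M}{2^{N+4}N},\qquad \eta=\frac a{26N}.$$
Choose $h>0$, with $1/h$ an integer, such that $d(f(x),f(y))\le\eta$ whenever $\|x-y\|\le h$. Linearly order the grid $D\cap h\mathbb Z^n$. Call a set of grid points a *cluster* if its diameter is at most $h$. A cluster has at most $N$ points, and each grid point lies in at most $2^N$ clusters.

We shall choose elements $q_v\in L$ successively for the grid points $v$. Write $q_\sigma=\sum_{w\in\sigma}q_w$. We require:

1. $\dim q_v\le a$ and $\dim(f(v)+q_v)\ge1-M+a$;
2. $\operatorname{def}(f(v)+q_\sigma)\le2|\sigma|\eta$ for every cluster $\sigma$ whose last point is $v$.

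Suppose the choices before $v$ have been made. Let $\tau$ range over the sets of earlier points for which $\tau\cup\{v\}$ is a cluster, including the empty set. Then
$$\operatorname{def}(f(v)+q_\tau)\le(2|\tau|+1)\eta.$$
For non-empty $\tau$ this follows from requirement 2 at the last point of $\tau$, and for empty $\tau$ it is trivial. Choose $p_\tau\in P$ with
$$p_\tau\le f(v)+q_\tau,\qquad [f(v)+q_\tau:p_\tau]\le(2|\tau|+2)\eta.$$

If $\dim f(v)\ge1-M/2$, then $q_v=0$ satisfies both requirements.

Otherwise choose $g\in G$ above $f(v)$. We have $[p_\tau:g]\le\dim q_\tau\le Na$. Corollary 3 gives $Q_\tau\le g$ with $p_\tau+Q_\tau\in P$ and $[g:Q_\tau]\le4Na$. The intersection $Q$ of all the $Q_\tau$ satisfies
$$\dim Q\ge1-2^N\cdot4Na=1-M/4.$$
A complement of $Q\cap f(v)$ in $Q$ therefore has dimension at least $M/4\ge a$. Choose $q_v$ of dimension $a$ inside it. Requirement 1 holds because $q_v\cap f(v)=0$. Requirement 2 holds because $p_\tau+q_v\in P$ and
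$$[f(v)+q_\tau+q_v:p_\tau+q_v]\le(2|\tau|+2)\eta.$$
This completes the choice of the $q_v$.

Choose continuous functions $\lambda_v\colon D\to[0,1]$ that equal $1$ where $\|x-v\|\le h/2$ and vanish where $\|x-v\|\ge h$. Define a continuous map
$$X(x)=f(x)+\sum_v q_v^{\lambda_v(x)}.$$
The points $v$ with $\lambda_v(x)>0$ form a non-empty cluster. Requirement 2 at its last point gives $\operatorname{def}X(x)\le(2N+1)\eta\le3N\eta$. Some $\lambda_v(x)$ equals $1$, so requirement 1 gives $\dim X(x)\ge1-M+a-\eta$.

Lemma 2 now supplies a continuous $f'\colon D\to P$ above $f$ with
$$\dim f'\ge1-M+a-13N\eta=1-M+a/2.$$
Thus $c_n=(2^{N+5}N)^{-1}$ works. ∎

**Proposition 5.** *For every continuous $f\colon\Gamma\to P$ there is a continuous $g\colon\Gamma\to G$ with $g\ge f$.*

*Proof.* First suppose the domain is a cube $D$. Iterating Lemma 4 gives continuous maps $f=f_0\le f_1\le\cdots$ into $P$ with $\dim f_k\ge1-(1-c_n)^k$. For $l\ge k$ we have $d(f_k,f_l)\le(1-c_n)^k$. The sequence therefore converges uniformly. Its limit lies above $f$ and takes values in $G$.

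For general $\Gamma$, construct $g$ by induction over the skeleta. At each vertex choose any extension. Identify a simplex of positive dimension with a cube $D$, and suppose $g$ is already defined on $\partial D$. Put
$$X(x)=f(x)+g(x/\|x\|)\big|_{\|x\|}\quad(x\ne0),\qquad X(0)=f(0).$$
This map is continuous by (3). On $\partial D$ it equals $g$ and has defect zero.

Lemma 2 therefore gives a continuous $p\colon D\to P$ with $p\ge f$ and $p=g$ on $\partial D$. By the first paragraph, $p$ lies below a continuous map $D\to G$. On $\partial D$ this map equals $g$, since $p$ already has dimension $1$ there. ∎

## 5. Medians and the proof of Theorem C

For $\mu\in\Delta(G)$ define
$$\psi_\mu(X)=\sum_g\mu(g)\dim(X\cap g).$$
This function is continuous, and $0\le\psi_\mu(X)\le\min(1,\dim X)$. Since $(X+Y)\cap g\ge(X\cap g)+(Y\cap g)$, it is supermodular:
$$\psi_\mu(X+Y)+\psi_\mu(X\cap Y)\ge\psi_\mu(X)+\psi_\mu(Y). \tag{5}$$
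For $0<s<1$, call $X\in L$ an *$s$-median* of $\mu$ if it maximizes $\psi_\mu(X)-s\dim X$ over $L$.

**Lemma 6.**

*(a) Every $\mu$ has an $s$-median.*

*(b) If $X$ is an $s$-median of $\mu$, $Y$ is a $t$-median of $\nu$, and $s-t>\|\mu-\nu\|_1$, then $X\le Y$.*

*(c) Let $X$ be an $s$-median of $\mu$. For $z\in G$ put $r=\sum_g\mu(g)\rho(g,z)$. Then*
$$[X:z]\le \frac rs,\qquad [z:X]\le\frac r{1-s}.$$

*Proof.* (a) Let $m\in[0,1]$ be the supremum, and put $\gamma(X)=m-\psi_\mu(X)+s\dim X\ge0$. By (5), $\gamma(X+Y)\le\gamma(X)+\gamma(Y)$. Choose $X_k$ with $\gamma(X_k)\le2^{-k}$ for $k\ge1$.

The sums $X_k+\cdots+X_l$ satisfy $\gamma\le2^{1-k}\le 1$, so their dimensions are at most $2/s$. As $l\to\infty$, they increase to a limit $Y_k$ with $\gamma(Y_k)\le2^{1-k}$. The $Y_k$ decrease to a limit at which $\gamma=0$.

(b) Put $e=[X:Y]$. For every $g$, the difference $\dim((X+Y)\cap g)-\dim(Y\cap g)$ lies in $[0,e]$. Maximality of $X$, inequality (5), and maximality of $Y$ give
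$$\begin{aligned}
se&\le\psi_\mu(X)-\psi_\mu(X\cap Y)\\
&\le\psi_\mu(X+Y)-\psi_\mu(Y)\\
&\le\psi_\nu(X+Y)-\psi_\nu(Y)+\|\mu-\nu\|_1e\\
&\le(t+\|\mu-\nu\|_1)e.
\end{aligned}$$
Hence $e=0$.

(c) Comparing $X$ with $X\cap z$ gives
$$s[X:z]\le\psi_\mu(X)-\psi_\mu(X\cap z)=\sum_g\mu(g)[X\cap g:z]\le r.$$
Comparing $X$ with $X+z$, and using (5) and $\psi_\mu(z)=1-r$, gives
$$s[z:X]\ge\psi_\mu(X+z)-\psi_\mu(X)\ge\psi_\mu(z)-\psi_\mu(X\cap z)\ge1-r-\dim(X\cap z).$$
The last expression equals $[z:X]-r$. ∎

The inclusion in (b) is exact. Consequently, medians of any number of nearby measures can be added without accumulating error.

*Proof of Theorem C.* On the metric space $(\Delta(G),\|\cdot\|_1)$, choose a locally finite partition of unity $(\theta_\alpha)$ such that each $\theta_\alpha$ is supported in an open ball of radius $1/6$, with centre $\nu_\alpha$. Put $\lambda_\alpha=\theta_\alpha/\max_{\alpha'}\theta_{\alpha'}$. Choose a $\frac12$-median $Y_\alpha$ of $\nu_\alpha$, and define
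$$X(\mu)=\sum_\alpha Y_\alpha^{\lambda_\alpha(\mu)}.$$
The sum is locally finite. Hence $X$ is continuous for the $\ell^1$ topology, and therefore also for the weak topology.

Fix $\mu$. Let $A$ be a $\frac23$-median and $B$ a $\frac13$-median of $\mu$. By Lemma 6(b), $A\le Y_\alpha\le B$ whenever $\lambda_\alpha(\mu)>0$. Some $\lambda_\alpha(\mu)$ equals $1$, so
$$A\le X(\mu)\le B.$$
For every $z\in G$, with $r$ as in Lemma 6(c), it follows that
$$\operatorname{def}X(\mu)\le[X(\mu):z]\le3r,\qquad [z:X(\mu)]\le3r.$$

Apply Lemma 2 with $f=0$ to obtain a continuous $p\colon\Delta(G)\to P$ with $[X:p]\le4\operatorname{def}X$. Apply Proposition 5 to obtain a continuous $\beta\colon\Delta(G)\to G$ above $p$. These maps do not depend on $z$, and
$$\rho(z,\beta(\mu))\le[z:p(\mu)]\le[z:X(\mu)]+[X(\mu):p(\mu)]\le3r+12r=15r.\qquad∎$$

## 6. Contractibility and the Hilbert space topology

We continue to treat all three cases.

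**Proposition 7.** *The group $G$ is an absolute retract. In particular, it is contractible.*

*Proof.* We follow Dugundji's extension argument [D], with $\beta$ in place of convex combinations. Let $A$ be a non-empty closed subset of a metric space $(Y,d_Y)$, and let $u\colon A\to G$ be continuous.

Choose a locally finite partition of unity $(\theta_\alpha)$ on $Y\setminus A$ subordinate to balls $B(y_\alpha,\frac12d_Y(y_\alpha,A))$. Choose $a_\alpha\in A$ with $d_Y(y_\alpha,a_\alpha)\le2d_Y(y_\alpha,A)$. Extend $u$ by
$$u(y)=\beta\Bigl(\sum_\alpha\theta_\alpha(y)\,\delta_{u(a_\alpha)}\Bigr)\qquad(y\notin A).$$
This is continuous on $Y\setminus A$, because the argument of $\beta$ locally lies in a single simplex.

If $a\in A$ and $\theta_\alpha(y)>0$, then $d_Y(y_\alpha,A)\le2d_Y(y,a)$, and hence $d_Y(a_\alpha,a)\le6d_Y(y,a)$. Theorem C gives
$$\rho(u(y),u(a))\le15\sup\{\rho(u(a'),u(a)):a'\in A,\ d_Y(a',a)\le6d_Y(y,a)\}.$$
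Thus the extension is also continuous at $a$. So $G$ is an absolute extensor for metric spaces, and hence an absolute retract.

To obtain a contraction, take $Y=G\times[0,1]$ and $A=G\times\{0,1\}$, with $u(g,0)=g$ and $u(g,1)=1$. ∎

This answers the question of Carderi and Thom. To determine the homeomorphism type, we use the following theorem of Banakh and Zarichnyy [BZ].

> A topological group is homeomorphic to an infinite-dimensional Hilbert space if and only if it is a completely metrizable absolute retract with the countable locally finite approximation property.

The approximation property means that, for every open cover $\mathcal U$ of $G$, there are continuous maps $F_k\colon G\to G$, $k\in\mathbb N$, each $\mathcal U$-close to the identity, such that the family $(F_k(G))_k$ is locally finite.

**Proposition 8.** *The group $G$ is homeomorphic to an infinite-dimensional Hilbert space.*

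*Proof.* It remains to check the approximation property. Given $\mathcal U$, put
$$\varepsilon(x)=\tfrac12\min\Bigl(1,\ \sup_{U\in\mathcal U}\rho(x,G\setminus U)\Bigr).$$
This function is positive and $1$-Lipschitz, and each ball $B(x,\varepsilon(x))$ lies in a member of $\mathcal U$.

Choose a locally finite partition of unity $(\theta_\alpha)$ on $G$ subordinate to balls $B(x_\alpha,\varepsilon(x_\alpha)/100)$. Define a continuous map $\kappa\colon G\to\Delta(G)$ by $\kappa(x)=\sum_\alpha\theta_\alpha(x)\delta_{x_\alpha}$. If $\theta_\alpha(x)>0$, then $\rho(x,x_\alpha)\le\varepsilon(x)/99$. By Theorem C,
$$\rho(\beta\kappa(x),x)\le\varepsilon(x)/6. \tag{6}$$

For $\mu\in\Delta(G)$ put $t(\mu)=\varepsilon(\beta(\mu))/8$. The relation $m_k|_{t(\mu)}+\beta(\mu)$ depends continuously on $\mu$ and has defect at most $t(\mu)$. Apply Lemma 2 to it with $f(\mu)=m_k|_{t(\mu)}$, and then apply Proposition 5. This gives continuous maps $\beta_k\colon\Delta(G)\to G$ with
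$$\beta_k(\mu)\ge m_k|_{t(\mu)},\qquad \rho(\beta(\mu),\beta_k(\mu))\le4t(\mu).$$

Set $F_k=\beta_k\kappa$. By (6),
$$\tfrac5{48}\varepsilon(x)\le t(\kappa(x))\le\tfrac7{48}\varepsilon(x),\qquad \rho(F_k(x),x)\le\tfrac34\varepsilon(x).$$
In particular, each $F_k$ is $\mathcal U$-close to the identity.

Suppose the images are not locally finite at some $y\in G$. Then $F_{k_j}(x_j)\to y$ for some points $x_j$ and indices $k_1<k_2<\cdots$. Since $\varepsilon(F_{k_j}(x_j))\le\frac74\varepsilon(x_j)$ and $\varepsilon(y)>0$, the numbers $t(\kappa(x_j))$ are bounded below by some $t=2^{-l}$. Consequently
$$m_{k_j}|_t=F_{k_j}(x_j)|_t\longrightarrow y|_t.$$
This contradicts (4). ∎

Case (I) of Propositions 7 and 8 is **Theorem A**. The group $A(q)$ is separable, so its Hilbert space is $\ell^2$.

**Corollary 9.** *Let $R$ be as in Theorem A, and let $F$ be its centre. Then $\mathrm{GL}(R)/F^\times$ is an aspherical Hilbert manifold with fundamental group $F^\times$.*

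*Proof.* The centre is a field, so distinct elements of $F^\times$ have distance $1$. The quotient map is therefore a covering, and Theorem A applies. ∎

## 7. Proof of Theorem B

We use standard facts about classical groups from [KL, Chapter 2], and discard the indices of small degree.

**Step 1: passage to full isometry groups.** In the alternating case, let $H_i=S_i$ and let $G_i$ be the symmetric group. In the classical cases, let $H_i$ be the matrix group $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$ whose quotient by its scalars is $S_i$. Except for orthogonal groups in characteristic $2$, let $G_i$ be the corresponding group $\mathrm{GL}$, $\mathrm{GU}$, $\mathrm{Sp}$ or $\mathrm O$.

Every element of $G_i$ is within unnormalized distance $2$ of $H_i$. For permutations, multiply by a transposition if necessary. In the linear and unitary cases, correct the determinant by a rank-one change. In the orthogonal case, multiply by at most two reflections.

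Now consider orthogonal groups in characteristic $2$. The isomorphism $\Omega_{2m+1}(q)\cong\mathrm{Sp}_{2m}(q)$, obtained by factoring out the radical of the polar form, changes ranks by at most $1$. So we may assume that the dimension is even. Let $G_i$ be the symplectic group of the polar form of the quadratic form $Q_i$.

For $g\in G_i$, the function $v\mapsto Q_i(gv)-Q_i(v)$ is additive and homogeneous of degree $2$. As the field is perfect, it is the square of a linear form. Thus $g$ preserves $Q_i$ on a subspace of codimension at most $1$. By Witt's lemma, $g$ agrees on that subspace with an element of $\mathrm O(Q_i)$. Multiplication by at most one orthogonal transvection moves this element into $H_i$. Again $g$ is within unnormalized distance $2$ of $H_i$.

In every case, the $H_i$ and the $G_i$ have the same metric ultraproduct $G$, which is of type (II) or (III). The maps $H_i\to S_i$ induce a surjective homomorphism $\pi\colon G\to S$.

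**Step 2: the covering.** In the alternating case, $\pi$ is an isometry. In the other cases, the group of scalars in $G_i$ is the group $Z_i$ in the table. Hence $Z=\prod_\omega Z_i$ embeds centrally in $G$, with distinct elements at distance $1$.

If $g\in G$ is represented by $g_i\in H_i$, then
$$d_S(\pi(g),1)=\lim_\omega\ \min_{\lambda\ne0}\frac{\operatorname{rank}(g_i-\lambda)}{n_i}.$$
A non-zero scalar $\lambda\notin Z_i$ can occur only when the form is non-degenerate. The $\lambda$-eigenspace of an isometry is then totally isotropic, so $\operatorname{rank}(g_i-\lambda)\ge n_i/2$. It follows that
$$\min\{d_S(\pi(g),1),\tfrac12\}=\min\{\rho(g,Z),\tfrac12\}.$$
Thus $\pi$ induces an isomorphism of topological groups $G/Z\cong S$. Since $Z$ is discrete, $\pi$ is a covering. By Proposition 7 it is the universal covering, $S$ is aspherical, and $\pi_1(S)\cong Z$.

**Step 3: classification.** The groups $G_i$ are finite, so $|G|\le2^{\aleph_0}$. For $\omega$-almost all $i$, the $k_i$ digit changes from Section 2 form a $\frac14$-separated subset of $G_i$. An ultraproduct of finite sets whose sizes tend to infinity has cardinality $2^{\aleph_0}$. Hence $G$ has density $2^{\aleph_0}$, and Proposition 8 shows that it is homeomorphic to $\ell^2(2^{\aleph_0})$.

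Consequently $S$ is a connected metrizable manifold modelled on this space. It is an absolute neighbourhood retract, so it has the homotopy type of a CW complex. By Step 2, this homotopy type is $K(Z,1)$.

Henderson and Schori [HS] proved that connected metrizable manifolds modelled on the same infinite-dimensional Hilbert space are homeomorphic whenever they are homotopy equivalent. Therefore the isomorphism type of $Z$ determines the homeomorphism type of $S$. The converse holds because $Z\cong\pi_1(S)$. ∎

## References

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BZ] T. Banakh and I. Zarichnyy, Topological groups and convex sets homeomorphic to non-separable Hilbert spaces, *Cent. Eur. J. Math.* 6 (2008), 77–86.

[CT] A. Carderi and A. Thom, An exotic group as limit of finite special linear groups, *Ann. Inst. Fourier* 68 (2018), 257–273.

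[D] J. Dugundji, An extension of Tietze's theorem, *Pacific J. Math.* 1 (1951), 353–367.

[G] K. R. Goodearl, *Von Neumann Regular Rings*, Pitman, 1979.

[HN] G. Harder and M. S. Narasimhan, On the cohomology groups of moduli spaces of vector bundles on curves, *Math. Ann.* 212 (1975), 215–248.

[HS] D. W. Henderson and R. Schori, Topological classification of infinite dimensional manifolds by homotopy type, *Bull. Amer. Math. Soc.* 76 (1970), 121–124.

[Je] D. Jekel, The unitary group of a II₁ factor is SOT-contractible, arXiv:2508.05834.

[Ji] B. Jiang, Exotic unit groups of Sylvester rank completions, arXiv:2609.24212.

[Ka] B. Karlhofer, On conjugation invariant norms, asymptotic cones, metric ultraproducts and contractibility, arXiv:2203.10889.

[Ke] M. Keane, Contractibility of the automorphism group of a nonatomic measure space, *Proc. Amer. Math. Soc.* 26 (1970), 420–422.

[KL] P. Kleidman and M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge University Press, 1990.

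[KT] J. Kittrell and T. Tsankov, Topological properties of full groups, *Ergodic Theory Dynam. Systems* 30 (2010), 525–545.

[Ku] N. Kuiper, The homotopy type of the unitary group of Hilbert space, *Topology* 3 (1965), 19–30.

[M] E. Michael, Continuous selections II, *Ann. of Math.* 64 (1956), 562–580.

[PT] S. Popa and M. Takesaki, The topological structure of the unitary and automorphism groups of a factor, *Comm. Math. Phys.* 155 (1993), 93–101.

[S] F. M. Schneider, Geometric properties of unit groups of von Neumann's continuous rings, arXiv:2509.01556.

[ST] F. M. Schneider and A. Thom, Unitary representations and von Neumann's continuous geometries, arXiv:2604.26104.

[To] D. M. Topkis, Minimizing a submodular function on a lattice, *Oper. Res.* 26 (1978), 305–321.

[TW] A. Thom and J. Wilson, Some geometric properties of metric ultraproducts of finite simple groups, arXiv:1606.03863.

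[vN] J. von Neumann, *Continuous Geometry*, Princeton University Press, 1960.
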